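\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\CH}{\mathit{CH}}
\newcommand{\MA}{\mathit{MA}}
\newcommand{\ZFC}{\mathit{ZFC}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}

\title{Long Chains of Continuous and Baire Class 1 Functions: Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Elekes and Kunen on the lengths of
well-ordered chains of continuous and Baire class 1 functions on metric
spaces. The long chains of Baire class 1 functions are obtained by
interpolating between consecutive members of a shorter chain. No descriptive
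set theory is used.
\end{abstract}

\section*{Introduction}

For real valued functions on a set $X$, write $f<g$ if $f(x)\le g(x)$
everywhere and $f\ne g$. A \emph{chain of length} $\xi$ is a sequence
$(f_\alpha)_{\alpha<\xi}$ such that $f_\alpha<f_\beta$ whenever
$\alpha<\beta$; decreasing sequences reduce to these by a change of sign. A
function is of \emph{Baire class 1} if it is the pointwise limit of a sequence
of continuous functions. On a Polish space, every chain of such functions is
countable (Kuratowski \cite[\S24.III]{Ku}), while for the higher Baire classes
the possible lengths are not decided by $\ZFC$ (Komj\'ath \cite{Ko}). Elekes
and Kunen \cite{EK} studied the problem on general metric spaces. We reprove
their results on continuous functions and on Baire class 1 functions, each at
full strength.

Section \ref{sec-cont} shows that a non-empty metric space $X$ carries a chain
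of continuous functions of length $\xi$ iff $\xi<d(X)^+$. Here $d(X)$ is the
least infinite cardinal $\kappa$ such that $X$ has a dense subset of size at
most $\kappa$. We use the same separated sets as \cite{EK}, but distance
functions replace their sums of locally finite families of bumps, so that
continuity needs no argument.

Section \ref{sec-Baire} contains the main simplifications. We first show that
a single separable metric space carries chains of Baire class 1 functions of
all lengths below $\omega_2$, and under $\MA$, of all lengths below $\fc^+$.
The proof in \cite{EK} grows a tree of nested chains in
$(\mathcal P(\omega),\subset^*)$, embeds the ordinals into it, and then uses
the description of Baire class 1 functions by $F_\sigma$ sets. We need only one
chain modulo finite, and a convex combination does the rest. Next, we show that
no separable metric space carries such a chain of length $\omega_2$ in the Cohen
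model, or whenever the order of $\omega_2$ lies outside the $\sigma$-algebra
generated by rectangles. In \cite{EK} this goes through a lemma on arbitrary
Borel sets, proved with universal sets, and the Cohen case is then deduced from
a quoted theorem (\cite{Kun}, or the principle $HP_2(\omega_2)$). We read off
one explicit formula from the definition of a pointwise limit, and both
conclusions follow from it directly.

Several ideas here are borrowed. The use of a chain modulo finite as a space,
the induction on the length, and the choice of points witnessing consecutive
inequalities come from \cite{EK}. The closest relative of Lemma
\ref{lemma-power} known to us is \cite[Statement 2.3]{El}, where Elekes inserts
chains between pairs of functions on the line by means of a Peano curve. Lemma
\ref{lemma-cohen} is Kunen's isomorphism of names argument \cite{Kun}; it is
not new, and we include the proof so that no part of the work is left to a
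citation. The textbook facts that we quote are stated where they are used.

\section{Chains of Continuous Functions}
\label{sec-cont}

One observation gives the upper bounds in both sections. Let
$(f_\alpha)_{\alpha<\xi}$ be any chain of functions on $X$. Whenever
$\alpha+1<\xi$, we can choose $(x_\alpha,q_\alpha)\in X\times\QQ$ with
$f_\alpha(x_\alpha)<q_\alpha<f_{\alpha+1}(x_\alpha)$. Then
\begin{equation}
\label{eq-witness}
f_\beta(x_\alpha)>q_\alpha \ \text{ if } \alpha<\beta,
\qquad
f_\beta(x_\alpha)<q_\alpha \ \text{ if } \beta\le\alpha .
\end{equation}

\begin{lemma}
\label{lemma-upper}
If a topological space $X$ carries a chain of continuous functions of length
$\xi$, then $|\xi|\le d(X)$.
\end{lemma}

\begin{proof}
Fix a dense set $D$ of size at most $d(X)$. The sets
$\{x: f_\alpha(x)<f_{\alpha+1}(x)\}$ are open and non-empty, so we may take
every $x_\alpha$ in $D$. By \eqref{eq-witness}, the pairs
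$(x_\alpha,q_\alpha)\in D\times\QQ$ are distinct.
\end{proof}

As in \cite{EK}, the converse for metric spaces holds for all linear orders.

\begin{lemma}
\label{lemma-lower}
Let $(X,\varrho)$ be a non-empty metric space, and let $(L,\prec)$ be a linear
order with $|L|\le d(X)$. Then there are continuous functions $f_t$
$(t\in L)$ on $X$ such that $f_s<f_t$ whenever $s\prec t$.
\end{lemma}

\begin{proof}
A countable $L$ embeds in $\QQ$, and constant functions will do. So let $L$ be
uncountable. Replace $\varrho$ by $\min(\varrho,1)$, and put
$\varrho(x,\emptyset)=1$. For $n\ge1$, let $D_n\subseteq X$ be a maximal set of
points at mutual distances at least $2^{-n}$. By maximality $\bigcup_n D_n$ is
dense, so it has at least $|L|$ elements, and we may assume that
$L\subseteq\bigcup_n D_n$. Define
\[
f_t(x)=\sum_{n=1}^\infty 2^{-n}\,
\varrho\bigl(x,\ \{c\in D_n\cap L : t\preceq c\}\bigr).
\]
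This function is 1-Lipschitz. Let $s\prec t$. The sets in the formula shrink
as we pass from $s$ to $t$, so $f_s\le f_t$ term by term. If $s\in D_n$, then
at $x=s$ the $n$th distance is $0$ for $f_s$ and at least $2^{-n}$ for $f_t$.
Hence $f_s<f_t$.
\end{proof}

The two lemmas give \cite[Theorem 1.3]{EK}:

\begin{theorem}
A non-empty metric space $X$ carries a chain of continuous functions of length
$\xi$ iff $\xi<d(X)^+$. In particular, $X$ is separable iff all such chains are
countable.
\end{theorem}

\section{Chains of Baire Class 1 Functions}
\label{sec-Baire}

From now on, all chains of functions consist of Baire class 1 functions. It is
immediate from the definition that this class is closed under sums, products,
and composition with continuous maps on either side. For $y,z\in\omega^\omega$,
write $y<^*z$ if $y(n)<z(n)$ for all large $n$. The space $\omega^\omega$ has
its usual separable metrizable topology.

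\begin{lemma}
\label{lemma-start}
If $(y_\alpha)_{\alpha<\kappa}$ is $<^*$-increasing in $\omega^\omega$, then
the subspace $Y=\{y_\alpha:\alpha<\kappa\}$ carries a chain of length $\kappa$.
\end{lemma}

\begin{proof}
Let $u_\beta$ be the characteristic function of $\{y_\alpha:\alpha<\beta\}$.
These functions increase strictly with $\beta$. For large $n$, the inequality
$y_\alpha(n)<y_\beta(n)$ is true if $\alpha<\beta$ and false otherwise. So
$u_\beta$ is the pointwise limit of the characteristic functions of the clopen
sets $\{y\in Y: y(n)<y_\beta(n)\}$.
\end{proof}

To lengthen a chain, we use a second variable to fit a whole chain between any
two consecutive members.

\begin{lemma}
\label{lemma-power}
Let $\kappa$ be an infinite cardinal. If a metric space $Y$ carries a chain
$(u_\alpha)_{\alpha<\kappa}$, then $X=Y^\omega$ carries a chain of every length
$\xi<\kappa^+$.
\end{lemma}

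\begin{proof}
We use induction on $\xi$, the case $\xi=0$ being trivial. Since $X$ is
homeomorphic to $Y\times X$, it is enough to find the chain on $Y\times X$.

List $\xi$ as $\{\gamma_\alpha:\alpha<\kappa\}$, with repetitions allowed. For
each $\alpha$, the inductive hypothesis gives a chain
$(g^\alpha_\eta)_{\eta<\gamma_\alpha}$ on $X$. After composing with an
increasing homeomorphism $\RR\to(0,1)$, we may assume that its values lie in
$(0,1)$. Extend it by the constant function $g^\alpha_{\gamma_\alpha}=1$. For
$\eta<\xi$, let $\alpha=\alpha(\eta)$ be least such that
$\eta\le\gamma_\alpha$, and put
\[
F_\eta(y,x)=u_\alpha(y)+g^\alpha_\eta(x)\,
\bigl(u_{\alpha+1}(y)-u_\alpha(y)\bigr).
\]
This is a Baire class 1 function. Since $0<g^\alpha_\eta(x)\le1$ for all $x$,
we have $u_\alpha<F_\eta\le u_{\alpha+1}$ as functions on $Y\times X$.

Let $\eta<\zeta<\xi$, so that $\alpha(\eta)\le\alpha(\zeta)$. If
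$\alpha(\eta)<\alpha(\zeta)$, then
$F_\eta\le u_{\alpha(\eta)+1}\le u_{\alpha(\zeta)}<F_\zeta$. If both equal
$\alpha$, then
\[
(F_\zeta-F_\eta)(y,x)=(g^\alpha_\zeta-g^\alpha_\eta)(x)\cdot
(u_{\alpha+1}-u_\alpha)(y).
\]
Each factor is non-negative and somewhere positive, and they depend on
different variables. So again $F_\eta<F_\zeta$.
\end{proof}

We obtain \cite[Theorem 2.3]{EK}, together with its version under $\MA$:

\begin{theorem}
\label{thm-long}
Some separable metric space carries chains of all lengths below $\omega_2$.
Under $\MA$, some separable metric space carries chains of all lengths below
$\fc^+$.
\end{theorem}

\begin{proof}
Any countable set $\{z_i:i<\omega\}\subseteq\omega^\omega$ has the $<^*$-upper
bound $n\mapsto 1+\max_{i\le n}z_i(n)$. So by recursion there is a
$<^*$-increasing sequence of length $\omega_1$. Under $\MA$, every subset of
$\omega^\omega$ of size less than $\fc$ has a $<^*$-upper bound (see
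\cite{Do}), and the same recursion runs for $\fc$ steps. Apply Lemmas
\ref{lemma-start} and \ref{lemma-power}, noting that $Y^\omega$ is separable
and metrizable.
\end{proof}

More generally, \cite{EK} obtains all lengths below $\kappa^+$ from any
$\subset^*$-increasing sequence $(s_\alpha)_{\alpha<\kappa}$ of subsets of
$\omega$. This case is also covered, since the functions
$y_\alpha(n)=|s_\alpha\cap n|$ are then $<^*$-increasing. But Lemma
\ref{lemma-power} applies to every chain, whatever its origin. It therefore
also shows that the least ordinal which is not the length of a chain on any
separable metric space is a cardinal.

We turn to length $\omega_2$. A chain of this length yields a very simple
definition of the order of $\omega_2$.

\begin{lemma}
\label{lemma-code}
If a separable metric space $X$ carries a chain $(f_\alpha)_{\alpha<\omega_2}$,
then there are sets $a_\alpha\subseteq\omega$ and
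$b_\alpha\subseteq\omega\times\omega$ such that for all
$\alpha,\beta<\omega_2$,
\begin{equation}
\label{eq-code}
\alpha<\beta \iff \exists m\ \forall n\ge m\ \exists k\
\bigl[\,k\in a_\alpha \text{ and } (n,k)\in b_\beta\,\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Choose $(x_\alpha,q_\alpha)$ as in \eqref{eq-witness}, continuous functions
$h_{\beta,n}$ converging pointwise to $f_\beta$, and a base
$\{W_k:k<\omega\}$ of $X\times\RR$. Let
\[
a_\alpha=\{k:(x_\alpha,q_\alpha)\in W_k\},\qquad
b_\beta=\{(n,k): r<h_{\beta,n}(x)\text{ for all }(x,r)\in W_k\}.
\]
The region strictly below the graph of $h_{\beta,n}$ is open. So the clause
beginning with $\exists k$ says exactly that $q_\alpha<h_{\beta,n}(x_\alpha)$.
By \eqref{eq-witness}, for large $n$ this is true if $\alpha<\beta$ and false
otherwise.
\end{proof}

The Cohen model admits no such definition. Let $\Fn(I,2)$ be the forcing with
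finite partial functions from a set $I$ to $2$. We use the following standard
facts (see \cite[Chapters II and VII]{KunBook}). This forcing is ccc, so it
preserves cardinals, and every subset of $\omega$ in the extension has a nice
name involving only countably many conditions. A permutation $\pi$ of $I$ acts
on conditions and names, and $p\Vdash\varphi(\sigma,\tau)$ implies
$\pi p\Vdash\varphi(\pi\sigma,\pi\tau)$. Finally, under $\CH$, for any countable
sets $S_\alpha$ $(\alpha<\omega_2)$ there are $E\subseteq\omega_2$ of size
$\omega_2$ and a set $R$ such that $S_\alpha\cap S_\beta=R$ for all distinct
$\alpha,\beta\in E$ (the $\Delta$-system lemma).

\begin{lemma}
\label{lemma-cohen}
Let $V\models\CH$, let $G$ be $\Fn(I,2)$-generic over $V$, and let
$\varphi(r,s)$ be a formula without parameters. In $V[G]$, there are no sets
$r_\alpha\subseteq\omega$ $(\alpha<\omega_2)$ such that for all $\alpha,\beta$,
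$\varphi(r_\alpha,r_\beta)$ holds iff $\alpha<\beta$.
\end{lemma}

\begin{proof}
Otherwise, in $V$ there are a condition $p$ and nice names $\tau_\alpha$ such
that $p$ forces $\varphi(\tau_\alpha,\tau_\beta)$ and
$\neg\varphi(\tau_\beta,\tau_\alpha)$ whenever $\alpha<\beta<\omega_2$. Let
$S_\alpha\subseteq I$ be a countable set containing the domains of $p$ and of
all conditions in $\tau_\alpha$. Take $E$ and $R$ from the $\Delta$-system
lemma; then $\operatorname{dom}p\subseteq R$.

For $\alpha\in E$, fix an injection $e_\alpha:S_\alpha\to\omega$. Renaming
coordinates by $e_\alpha$ turns $\tau_\alpha$ into a nice $\Fn(\omega,2)$-name
$e_\alpha\tau_\alpha$. The triple
$(\operatorname{ran}e_\alpha,\ e_\alpha\rest R,\ e_\alpha\tau_\alpha)$ has at
most $2^\omega=\omega_1$ possible values, so it is the same for some
$\alpha<\beta$ in $E$. Then $e_\beta^{-1}e_\alpha$ is a bijection from
$S_\alpha$ to $S_\beta$ which fixes $R=S_\alpha\cap S_\beta$ pointwise and sends
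$\tau_\alpha$ to $\tau_\beta$. This bijection, its inverse, and the identity
outside $S_\alpha\cup S_\beta$ together form a permutation of $I$ which fixes
$p$ and exchanges $\tau_\alpha$ with $\tau_\beta$. Hence $p$ forces
$\varphi(\tau_\beta,\tau_\alpha)$, a contradiction.
\end{proof}

Part (a) of the last theorem is \cite[Theorem 2.5]{EK}, and part (b) is the
consistency result which concludes that paper.

\begin{theorem}
\label{thm-short}
No separable metric space carries a chain of length $\omega_2$ if either of the
following holds.
\begin{itemize}
\item[\upshape(a)] The relation $<$ on $\omega_2$ does not belong to the
$\sigma$-algebra generated by the sets $S\times T$ with
$S,T\subseteq\omega_2$.
\item[\upshape(b)] The universe is obtained by adding any number of Cohen reals
to a model of $\CH$.
\end{itemize}
\end{theorem}

\begin{proof}
Given such a chain, apply Lemma \ref{lemma-code}. By \eqref{eq-code}, the
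relation $<$ equals
\[
\bigcup_m\ \bigcap_{n\ge m}\ \bigcup_k\
\{\alpha:k\in a_\alpha\}\times\{\beta:(n,k)\in b_\beta\},
\]
so (a) fails. Now code each pair $(a_\alpha,b_\alpha)$ by a set
$r_\alpha\subseteq\omega$ in a fixed recursive way. The right side of
\eqref{eq-code} becomes a formula $\varphi(r_\alpha,r_\beta)$ without
parameters, so (b) fails by Lemma \ref{lemma-cohen}.
\end{proof}

Thus the existence of a chain of length $\omega_2$ on some separable metric
space is independent of $\ZFC+\neg\CH$. There is such a chain under
$\MA+\neg\CH$ by Theorem \ref{thm-long}, and by Theorem \ref{thm-short} there
is none after adding $\omega_2$ or more Cohen reals to a model of $\CH$.

\end{document}
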